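# One free algebra of non-extendable holomorphic functions for all function algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bernal-González proved that the non-extendable holomorphic functions on a planar domain $G$ contain, apart from zero, a dense free subalgebra of $H(G)$ with $\mathfrak c$ generators. For every domain of existence in a separable Banach space, we construct a single such algebra that meets *every* complete metrizable algebra of holomorphic functions containing a non-extendable function in a dense Baire subalgebra. We also obtain closed infinite-dimensional subspaces in the same generality. Free algebras and closed algebras in $H(G)$ exist without any separability assumption. In contrast, $A^\infty(\mathbb D)$ has no nonzero closed subalgebra of non-extendable functions.

## 1. Introduction

Let $E$ be a complex Banach space and $G\ne E$ a domain in $E$. The space $H(G)$ of holomorphic functions carries the compact-open topology. We write $f\in H_e(G)$, and call $f$ *non-extendable*, if no holomorphic function on a domain $U\not\subset G$ agrees with $f$ on a nonempty open subset of $U\cap G$. If $H_e(G)\neq\emptyset$, then $G$ is a *domain of existence*.

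Algebras need not be unital, and $\mathfrak c$ is the cardinality of the continuum. A set $Z$ is *(densely) strongly $\mathfrak c$-algebrable* if $Z\cup\{0\}$ contains a (dense) free commutative algebra on $\mathfrak c$ generators. It is *spaceable* if $Z\cup\{0\}$ contains a closed infinite-dimensional subspace.

### Previous results

- For domains of existence in $\mathbb C^N$, Aron, García and Maestre [3] found a dense subspace and a closed infinitely generated algebra in $H_e(G)\cup\{0\}$. Valdivia [16] showed that the dense subspace can be taken *nearly-Baire*, a weakening of being a Baire space.
- Bernal-González [7, Theorem 3.1] proved that $H_e(G)$ is densely strongly $\mathfrak c$-algebrable in $H(G)$ for $G\subset\mathbb C$. He asked about dense algebrability and $\mathfrak c$-algebrability in separable Banach spaces.
- For separable $E$, Alves [1] had obtained $\mathfrak c$-dimensional subspaces and infinitely generated algebras. Bernal-González, Calderón-Moreno and Seoane-Sepúlveda [8] completed this with closed and dense subspaces of maximal dimension and a maximally generated free algebra.
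- Let $A^\infty(G)$ be the algebra of holomorphic functions all of whose derivatives extend continuously to $\overline G$. In [7], the set $A^\infty(G)\cap H_e(G)$ is shown to be spaceable and strongly $\mathfrak c$-algebrable, without density of the algebra. A dense subspace of dimension $\mathfrak c$ is obtained under the Continuum Hypothesis. These results concern Jordan domains, or regular planar domains satisfying an additional local condition. For arbitrary regular domains ($G=\operatorname{int}\overline G$), the results of [7] and the nearly-Baire subspace of [17] concern a weaker notion of non-extendability.
- Results for spaces on discs and balls appear in [2, 6, 10].

### New results

A *function space* on $G$ is a linear subspace $X\subset H(G)$ with a vector topology, given by a complete translation-invariant metric, for which point evaluations are continuous. It need not be separable or locally convex. It is a *function algebra* if it is closed under products.

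Call a function space $X$ **admissible** if it contains $f,f^2,f^3,\dots$ for some $f\in H_e(G)$. This is plainly necessary for $(X\cap H_e(G))\cup\{0\}$ to contain a nonzero algebra.

A *test ball* is an open ball $B\not\subset G$ whose centre lies in $G$. A set $S\subset H(G)$ is **boundary independent** if, for every test ball $B$, its germs at the centre of $B$ satisfy no nontrivial polynomial relation with coefficients in $H(B)$.

**Theorem 1.** *Let $G$ be a domain of existence in a separable Banach space. There is a boundary independent set $S\subset H(G)$ of cardinality $\mathfrak c$ with the following properties.*

1. *$S$ freely generates an algebra $\mathcal A\subset H_e(G)\cup\{0\}$.*
2. *Every $g\in H(G)$ is a locally uniform limit of a sequence in $S$. In particular, $\mathcal A$ is dense in $H(G)$.*
3. *For every admissible $X$, the set $S$ has $\mathfrak c$ points in each nonmeagre subset of $X$ with the Baire property. Hence $\mathcal A\cap X$ is a dense Baire subspace of $X$ of dimension $\mathfrak c$. If $X$ is an algebra, $S\cap X$ freely generates a dense Baire subalgebra of $X$.*

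*Given $f_0\in H_e(G)$, one can also arrange that $f_0\notin S$ and that (1) holds for $S\cup\{f_0\}$.*

Parts (1) and (2) contain [7, Theorem 3.1] and answer the question of [7] for every domain of existence. The main gain is (3), in which the same algebra works for all $X$ at once. Even for $X=H(G)$ with $G\subset\mathbb C^N$, it replaces Valdivia's nearly-Baire subspace by a Baire free algebra. The Continuum Hypothesis is not used.

**Theorem 2.** *Let $E$ be separable. Every infinite-dimensional subspace of $H_e(G)\cup\{0\}$ has an infinite-dimensional subspace whose closure in $H(G)$ is contained in $H_e(G)\cup\{0\}$.*

**Corollary 3.** *Let $X$ be a function algebra on a domain $G$ in a separable Banach space. Then $X\cap H_e(G)$ is either empty, or both densely strongly $\mathfrak c$-algebrable and spaceable in $X$.*

For example, the second alternative holds for $A^\infty(G)$ and for $H^\infty(G)$ on every regular planar domain. Indeed, every test ball contains a point $c\notin\overline G$, and $1/(z-c)$ does not extend to that ball. By the Baire argument of [13, Theorem 3.3], both algebras then meet $H_e(G)$. By [9, 12], the second alternative also holds for $A^\infty(G)$ on every smoothly bounded pseudoconvex domain in $\mathbb C^N$. The method of [7, Theorem 3.1], interpolation of rapidly growing values, is unavailable in such algebras.

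The next theorem removes separability.

**Theorem 4.** *Let $G$ be a domain of existence in an arbitrary complex Banach space.*

1. *If $f\in H_e(G)$ and $\varphi$ is a nonconstant entire function, then $\varphi\circ f\in H_e(G)$.*
2. *$H_e(G)$ is strongly $\mathfrak c$-algebrable, and so is $X\cap H_e(G)$ for every admissible function algebra $X$.*
3. *$H_e(G)\cup\{0\}$ contains a closed subalgebra of $H(G)$ topologically isomorphic to $\{\varphi\in H(\mathbb C):\varphi(0)=0\}$.*

Finally, the closed subspace in Corollary 3 cannot in general be an algebra.

**Theorem 5.** *The only closed subalgebra of $A^\infty(\mathbb D)$ contained in $H_e(\mathbb D)\cup\{0\}$ is $\{0\}$.*

We leave open whether $H_e(G)$ is densely algebrable for every domain of existence in a nonseparable space.

## 2. Test balls

We say that $f$ *extends to* a test ball $B$ if some $F\in H(B)$ agrees with $f$ near the centre. The following reduction is standard; compare [13].

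**Lemma 6.** *Let $U\not\subset G$ be a domain, $V$ a component of $U\cap G$, $D$ a dense subset of $V$, and $F\in H(U)$. There is a test ball $B(a,r)\subset U$, with $a\in D$ and $r$ rational, on which $F$ is bounded.*

*Proof.* Since $V\neq U$ and $U$ is connected, there is $b\in U\cap\partial V$. Since $V$ is open and relatively closed in $U\cap G$, we have $b\notin G$. Choose a rational $r>0$ such that $B(b,2r)\subset U$ and $F$ is bounded there. Take $a\in D\cap B(b,r)$. ∎

By the identity theorem, $f\in H_e(G)$ if and only if $f$ extends to no test ball.

For a test ball $B$, let $\mathcal M_B$ be the fraction field of the ring of holomorphic germs at its centre. Both $H(G)$ and $H(B)$ embed in $\mathcal M_B$. Let $K_B\subset\mathcal M_B$ be the fraction field of $H(B)$. Boundary independence means algebraic independence over every $K_B$.

**Lemma 7.** *A boundary independent set $S$ freely generates an algebra contained in $H_e(G)\cup\{0\}$.*

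*Proof.* Let $P$ be a nonconstant complex polynomial and $s_1,\dots,s_k\in S$ be distinct. If $P(s_1,\dots,s_k)$ had an extension $F$ to a test ball $B$, then $P-F$ would be a nontrivial relation over $H(B)$. So $P(s_1,\dots,s_k)$ lies in $H_e(G)$, and in particular is nonzero. ∎

When $E$ is separable, fix a countable dense subset of $G$. Let $B_n=B(a_n,r_n)$, $n\ge1$, be the test balls with centre in that set and rational radius. Lemma 6 and the identity theorem give two facts.

- **(T1)** If $f\notin H_e(G)$, then $f$ has a bounded extension to some $B_n$.
- **(T2)** A subset of $H(G)$ that is algebraically independent over every $K_{B_n}$ is boundary independent.

For (T2), a relation over $H(B)$ persists on the component $V$ of $B\cap G$ containing the centre. It therefore restricts to a nontrivial relation over some $B_n\subset B$ with $a_n\in V$.

We also need a classical fact valid in every Banach space.

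**Lemma 8.** *Let $f$ be holomorphic near $a\in E$. Suppose that, for every unit vector $v$, the germ of $\zeta\mapsto f(a+\zeta v)$ at $0$ extends holomorphically to $|\zeta|<r$. Then the germ of $f$ extends holomorphically to $B(a,r)$.*

*Proof.* The Taylor series of $f$ at $a$ converges pointwise on $B(a,r)$. By Hartogs' theorem, a series of homogeneous polynomials that converges pointwise on a balanced domain in $\mathbb C^N$ converges locally uniformly there [14, §1.5]. Thus the sum is Gâteaux holomorphic. By Zorn's theorem, a Gâteaux holomorphic function on a domain in a Banach space is holomorphic if it is holomorphic near one point (see [11]). ∎

## 3. A rigidity theorem

In Sections 3 and 4, $E$ is arbitrary.

**Proposition 9.** *Let $f\in H_e(G)$, let $\psi$ be a transcendental entire function, and put $h=\psi\circ f$. If $B$ is a test ball, $\Phi\in H(B\times\mathbb C)$, and $\Phi(z,h(z))=0$ near the centre of $B$, then $\Phi\equiv0$.*

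*Proof.* Suppose $\Phi\not\equiv0$. We show that $f$ extends to a test ball.

*Step 1: a nondegenerate relation.* Let $V$ be the component of $B\cap G$ containing the centre. The function $\Psi_0(z,w)=\Phi(z,\psi(w))$ is not identically zero, and it vanishes on the graph of $f|_V$. Its $w$-derivatives cannot all vanish on that graph, since then $\Psi_0$ would vanish on $V\times\mathbb C$. Hence some $\Psi=\partial_w^k\Psi_0$, $k\ge0$, satisfies
$$\Psi(z,f(z))\equiv0,\qquad \partial_w\Psi(z,f(z))\not\equiv0\qquad\text{on }V.$$
The second function is nonzero on a dense subset of $V$. By Lemma 6 we may replace $B$ by a smaller test ball $B(a,r)$, and $V$ by the corresponding component, so that
$$\partial_w\Psi(a,f(a))\neq0.$$
In particular, $\Phi(a,\cdot)\not\equiv0$.

*Step 2: over each line, the relation defines a closed graph.* Fix a unit vector $v$ and let $\Delta=\{|\zeta|<r\}$. The analytic curve
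$$Z=\{(\zeta,w)\in\Delta\times\mathbb C:\Psi(a+\zeta v,w)=0\}$$
is smooth at $(0,f(a))$. Let $Z_0$ be its irreducible component through that point. It is closed in $\Delta\times\mathbb C$. Let $(p,q):R\to Z_0$ be its normalization, where $R$ is a connected Riemann surface. Put
$$R^*=\{x\in R:\partial_w\Psi(a+p(x)v,q(x))\ne0\}.$$
The complement of $R^*$ is closed and discrete, so $R^*$ is connected. The map $(p,q)$ is injective on $R^*$, since it sends $R^*$ to smooth points. Consider the nonempty set
$$R'=\{x\in R^*:a+p(x)v\in V,\ \ q(x)=f(a+p(x)v)\}.$$

Let $x\in R^*$ lie in the closure of $R'$. Apply the implicit function theorem in $E\times\mathbb C$. It gives a ball $U\subset B$ about $a+p(x)v$ and a disc $D$ about $q(x)$ such that $\{\Psi=0\}\cap(U\times D)$ is the graph of a holomorphic $F:U\to D$. For $y\in R'$ close to $x$, we have $f=F$ on a neighbourhood of $a+p(y)v$ in $E$.

Since $f\in H_e(G)$, this forces $U\subset G$. Therefore $U\subset V$ and $f=F$ on $U$, so a neighbourhood of $x$ lies in $R'$. Thus $R'$ is open and closed in $R^*$, and $R'=R^*$.

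It follows that $p$ is injective on $R^*$. A nonconstant holomorphic function that is injective off a discrete set is injective, by the open mapping theorem. Hence $Z_0$ is the graph of the holomorphic function $g=q\circ p^{-1}$ on the domain $W=p(R)\subset\Delta$. Near $0$ we have $g(\zeta)=f(a+\zeta v)$, so
$$\Phi(a+\zeta v,\psi(g(\zeta)))=0\qquad(\zeta\in W).\tag{3.1}$$

*Step 3: $W=\Delta$.* Since the graph of $g$ is closed in $\Delta\times\mathbb C$, we have $|g|\to\infty$ at every point of $\Delta\cap\partial W$. Suppose $\zeta_0$ is such a point. On a small disc about $\zeta_0$, the function equal to $1/g$ on $W$ and to $0$ elsewhere is continuous, and holomorphic off its zero set. By Radó's theorem it is holomorphic. It is not identically zero, so $\zeta_0$ is an isolated singularity of $g$, and is a pole.

As $\psi$ is transcendental, $\psi\circ g$ has an essential singularity at $\zeta_0$. Since $\Phi(a,\cdot)\not\equiv0$, we can write
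$$\Phi(a+\zeta v,w)=(\zeta-\zeta_0)^m\Phi_1(\zeta,w),$$
with $m\ge0$, $\Phi_1$ holomorphic, and $\Phi_1(\zeta_0,\cdot)\not\equiv0$. But (3.1) and the Casorati–Weierstrass theorem give $\Phi_1(\zeta_0,w)=0$ for every $w$. This contradiction shows that $W=\Delta$.

Since $v$ was arbitrary, Lemma 8 extends $f$ to $B$. This contradicts $f\in H_e(G)$. ∎

## 4. Independent functions in an admissible space

Producing free generators by composing one function with many entire functions is the idea of the exponential method of [5], used in [7]. Exponentials need not operate on $X$, so we use lacunary series with very small coefficients.

Fix a family $\mathcal I$ of $\mathfrak c$ infinite subsets of $\mathbb N$ with pairwise finite intersections.

**Lemma 10.** *If $0<c_n<1/(2^n)!$, then the entire functions*
$$\varphi_A(w)=\sum_{n\in A}c_nw^{2^n}\qquad(A\in\mathcal I)$$
*are algebraically independent over $\mathbb C$.*

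*Proof.* Let $A_1,\dots,A_k\in\mathcal I$ be distinct, and let $P=\sum p_\beta x^\beta$ have degree $d\ge1$. Choose $\alpha$ with $|\alpha|=d$ and $p_\alpha\neq0$. Choose $J_i\subset A_i\setminus\bigcup_{j\ne i}A_j$ with $|J_i|=\alpha_i$. Put $J=\bigcup_i J_i$ and $N=\sum_{n\in J}2^n$.

Up to order, this is the only representation of $N$ as a sum of at most $d$ powers of two. Indeed, repeatedly merging equal powers shortens a representation and ends at the binary expansion, which has $d$ terms. Each $n\in J_i$ belongs to $A_i$ and to no other $A_j$. Therefore the coefficient of $w^N$ in $P(\varphi_{A_1},\dots,\varphi_{A_k})$ is
$$p_\alpha\,\alpha_1!\cdots\alpha_k!\prod_{n\in J}c_n\ne0.\qquad∎$$

**Proposition 11.** *Every admissible space $X$ contains a boundary independent set of cardinality $\mathfrak c$.*

*Proof.* Let $f\in H_e(G)$ have all its positive powers in $X$. Write $|x|_X$ for the distance from $x$ to $0$. Set $\psi_0=0$ and $\psi_k(w)=\psi_{k-1}(w)+b_kw^k$, where $0<b_k<1/k!$ is so small that
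$$|\psi_k(f)^m-\psi_{k-1}(f)^m|_X<2^{-k}\qquad(1\le m\le k).$$
This is possible because each difference is a polynomial in $b_k$, without constant term, with coefficients in $X$.

The function $\psi=\sum b_kw^k$ is entire and transcendental. Put $h=\psi\circ f$. For each $m\ge1$, the sequence $(\psi_k(f)^m)_k$ is Cauchy in $X$ and converges pointwise to $h^m$. Thus $h^m\in X$.

Choose $c_n$ as in Lemma 10 with $|c_nh^{2^n}|_X<2^{-n}$. Then $u_A=\varphi_A\circ h\in X$ for all $A\in\mathcal I$.

Suppose that $P(z;u_{A_1}(z),\dots,u_{A_k}(z))=0$ near the centre of a test ball $B$, where the $A_i$ are distinct and $P$ is a polynomial with coefficients in $H(B)$. Proposition 9 gives
$$P(z;\varphi_{A_1}(w),\dots,\varphi_{A_k}(w))=0\qquad(z\in B,\ w\in\mathbb C).$$
Applying Lemma 10 for each fixed $z$ gives $P=0$. ∎

Admissible spaces are plentiful. Given $f\in H_e(G)$ and $g\in H(G)$, the open sets $G_n=\{z\in G:|f(z)|+|g(z)|<n\}$ increase to $G$. The space
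$$X_{f,g}=\Big\{x\in H(G):\sup_{G_n}|x|<\infty\text{ for all }n\Big\},\tag{4.1}$$
with these suprema as seminorms, is an admissible Fréchet algebra containing $f$ and $g$. Convergence in it implies locally uniform convergence.

## 5. Proof of Theorem 1

We use a transfinite construction of Bernstein type. Fix $f_0\in H_e(G)$.

*Step 1: there are only $\mathfrak c$ separable requirements.* Since $G$ is separable, $|H(G)|=\mathfrak c$. A separable function space is determined, with its topology, by a dense sequence $(x_j)$ and the distances between its terms. Indeed, its elements are the pointwise limits of the Cauchy sequences with terms in $\{x_j\}$, and its metric is recovered by continuity. Hence there are at most $\mathfrak c$ separable function spaces. Each has at most $\mathfrak c$ subsets of type $G_\delta$.

Consider all pairs $(X,R)$ in which $X$ is a separable admissible space and $R$ is a nonmeagre $G_\delta$ subset of $X$. Such pairs exist: take for $X=R$ the closed span of the powers of $f_0$ in $X_{f_0,0}$. List them as $(X_\xi,R_\xi)_{\xi<\mathfrak c}$, with each pair occurring $\mathfrak c$ times.

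*Step 2: the recursion.* Suppose $s_\eta$ has been chosen for all $\eta<\xi$. Let $L_n$ be the field of elements of $\mathcal M_{B_n}$ that are algebraic over
$$K_{B_n}\big(f_0,\ s_\eta:\eta<\xi\big).$$
Its transcendence degree over $K_{B_n}$ is at most $\kappa=\max(\aleph_0,|\xi|)<\mathfrak c$. So $L_n$ contains at most $\kappa$ members of any boundary independent set. By Proposition 11, there is $u\in X_\xi$ that lies in no $L_n$.

The map $(g,t)\mapsto(g+tu,t)$ is a homeomorphism of the Polish space $X_\xi\times\mathbb C$. Hence $\{(g,t):g+tu\in R_\xi\}$ is a nonmeagre $G_\delta$ set. By the Kuratowski–Ulam theorem, there is $g\in X_\xi$ for which
$$\{t\in\mathbb C:g+tu\in R_\xi\}$$
is nonmeagre, and therefore uncountable.

For each $n$, at most one $t$ satisfies $g+tu\in L_n$, since two such values would give $u\in L_n$. We can therefore choose $s_\xi=g+tu\in R_\xi$ outside all the $L_n$.

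The resulting set $S=\{s_\xi:\xi<\mathfrak c\}$ has cardinality $\mathfrak c$ and is algebraically independent over every $K_{B_n}(f_0)$. By (T2) it is boundary independent, and Lemma 7 gives (1). It has $\mathfrak c$ points in every listed set $R$.

*Step 3: arbitrary admissible spaces.* Let $X$ be admissible, containing the powers of $f\in H_e(G)$. A nonmeagre subset with the Baire property contains a set $O\cap\bigcap_jW_j$, where $O$ is nonempty and open and the $W_j$, $j\in\mathbb N$, are dense and open.

Let $Y_0$ be the closed span of the powers of $f$ and one point of $O$. Given a separable closed subspace $Y_k$, choose for each $j$ a countable subset of $W_j$ whose closure contains $Y_k$. Let $Y_{k+1}$ be the closed span of these sets and $Y_k$.

The space $Y=\overline{\bigcup_kY_k}$ is separable and admissible. It meets $O$, and each $W_j\cap Y$ is dense in $Y$. So $Y\cap O\cap\bigcap_jW_j$ is a nonmeagre $G_\delta$ subset of $Y$. By Step 2,
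$$\Big|S\cap O\cap\bigcap_jW_j\Big|=\mathfrak c.\tag{5.1}$$

Now let $S\cap X\subset Z\subset X$. By (5.1), $Z$ is dense in $X$. Its dense relatively open subsets are then traces of dense open subsets of $X$, so (5.1) also shows that $Z$ is a Baire space. Finally, $S\cap X$ is algebraically independent and has cardinality $\mathfrak c$. This proves (3).

*Step 4: the remaining assertions.* For $g\in H(G)$, part (3) shows that $S\cap X_{f_0,g}$ is dense in the metrizable space $X_{f_0,g}$. This gives (2).

Clearly $f_0\notin S$. Let $P(x_0,\dots,x_k)$ be a nonconstant complex polynomial, let $s_1,\dots,s_k\in S$ be distinct, and put $F=P(f_0,s_1,\dots,s_k)$.

If $P$ involves some $x_i$ with $i\ge1$, then $P(f_0,\cdot)$ is a nonconstant polynomial, since $f_0$ is transcendental over $\mathbb C$. Hence $F\notin K_{B_n}(f_0)$ for every $n$, and $F\in H_e(G)$ by (T1).

Otherwise $F$ is a nonconstant polynomial in $f_0$. Then $F\in H_e(G)$ by Theorem 4(1), which is derived below directly from Proposition 9. ∎

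## 6. Proofs of Theorem 2 and Corollary 3

*Proof of Theorem 2.* We adapt Mazur's construction of basic sequences.

Take a closed ball $\overline B(a,\delta)\subset G$ and a sequence $(e_j)$ dense in the unit sphere of $E$. The set
$$K=\{a+\zeta e_j:j\ge1,\ |\zeta|\le\delta/j\}$$
is compact. A function in $H(G)$ vanishing on $K$ vanishes on $B(a,\delta)$, and hence on $G$. Thus $\|g\|=\max_K|g|$ is a continuous norm on $H(G)$.

Let $\Lambda_0$ be the set of evaluations at points of $K$. For $n\ge1$, let $\Lambda_n$ consist of the continuous functionals
$$g\longmapsto\frac1{k!}\frac{d^k}{d\zeta^k}g(a_n+\zeta v)\Big|_{\zeta=0}\qquad(k\ge0,\ v\in B(0,r_n)).$$
If these are bounded at $g$, then the Taylor series of $g$ converges uniformly on smaller concentric balls and extends $g$ to $B_n$. Conversely, if $g$ has a bounded extension to $B_n$, they are bounded at $g$ by Cauchy's estimates. By (T1),
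$$g\in H_e(G)\iff\sup_{\lambda\in\Lambda_n}|\lambda(g)|=\infty\ \text{ for every }n\ge1.\tag{6.1}$$

Let $M\subset H_e(G)\cup\{0\}$ be an infinite-dimensional subspace. We construct vectors $x_m\in M$ and finite sets of functionals $\emptyset=F_0\subset F_1\subset\cdots$.

Choose $0\ne x_m\in M$ annihilated by $F_{m-1}$, and put $M_m=\operatorname{span}(x_1,\dots,x_m)$. By (6.1) and compactness of the unit sphere of $M_m$, there is a finite set $F_m\supset F_{m-1}$ such that every $x\in M_m$ satisfies
$$\max_{\lambda\in F_m\cap\Lambda_0}|\lambda(x)|\ge\tfrac12\|x\|,\qquad
\max_{\lambda\in F_m\cap\Lambda_n}|\lambda(x)|\ge m\|x\|\quad(1\le n\le m).\tag{6.2}$$

The first inequality shows that $x_{m+1}\notin M_m$. So $N=\bigcup_mM_m$ is infinite-dimensional, with Hamel basis $(x_m)$. Let $\pi_m:N\to M_m$ be the partial-sum projection. For $\lambda\in F_m$ we have $\lambda\circ\pi_m=\lambda$ on $N$. Hence (6.2) gives $\|\pi_mx\|\le2\|x\|$.

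Let $g$ belong to the closure of $N$ in $H(G)$, with $\|g\|=1$, and fix $n\ge1$. Choose $m_0$ and $y\in M_{m_0}$ with $\|g-y\|<1/6$. If $m\ge\max(m_0,n)$ and $x\in N$ satisfies $\|g-x\|<1/6$, then
$$\|\pi_mx\|\ge\|y\|-2\|x-y\|\ge1/6.$$
By (6.2), $\max_{\lambda\in F_m\cap\Lambda_n}|\lambda(x)|\ge m/6$. Letting $x\to g$ in $H(G)$ gives the same inequality for $g$. Since $m$ is arbitrarily large, (6.1) yields $g\in H_e(G)$. ∎

*Proof of Corollary 3.* If $X\cap H_e(G)\neq\emptyset$, then $X$ is admissible, and Theorem 1(3) gives the dense free algebra. Apply Theorem 2 to $M=\mathcal A\cap X$, obtaining $N\subset M$.

For each compact $K\subset G$, the restriction map $X\to C(K)$ is continuous by the closed graph theorem. So the inclusion $X\to H(G)$ is continuous. The closure of $N$ in $X$ therefore lies in $H_e(G)\cup\{0\}$. ∎

## 7. Proof of Theorem 4

(1) Suppose $\varphi\circ f$ has an extension $F$ to a test ball. Then Proposition 9 is contradicted by $\psi=e^\varphi$ and $\Phi(z,w)=w-e^{F(z)}$.

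(2) Apply Proposition 11 and Lemma 7 to $X$, or to one of the algebras (4.1).

(3) We first find an unbounded member of $H_e(G)$. If $f\in H_e(G)$ is bounded, take a boundary point $w_0$ of the open set $f(G)$. The function $f_1=1/(f-w_0)$ is holomorphic, unbounded, and bounded away from zero.

Suppose $f_1$ has an extension $F$ to a test ball $B$. Let $V$ be the component of $B\cap G$ containing the centre, and take $b\in B\cap\partial V$. Then $b\notin G$ and $F(b)\ne0$. So $w_0+1/F$ is holomorphic on a ball about $b$ and agrees with $f$ where that ball meets $V$. This is impossible, so $f_1\in H_e(G)$.

We may thus assume that $\Omega=f(G)$ is unbounded. Let $O_n$ be the set of entire functions $\psi$ such that, on some closed disc $\overline D(c,\varepsilon)\subset\Omega$,
$$|\psi(w)-(n+1)(w-c)/\varepsilon|<1.$$
This set is open in $H(\mathbb C)$. It is dense by Runge's theorem, since the disc can be taken arbitrarily far from the origin. By Rouché's theorem, $\psi(\Omega)\supset\overline D(0,n)$ for $\psi\in O_n$.

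By Baire's theorem there is $\psi\in\bigcap_nO_n$. Then $h=\psi\circ f$ maps $G$ onto $\mathbb C$, and $h\in H_e(G)$ by (1).

Every point of $G$ is the centre of a closed disc in $G$, lying in a complex line, on which $h$ is nonconstant. By the open mapping theorem, each compact subset of $\mathbb C$ is therefore contained in the image of a compact subset of $G$.

It follows that $\varphi\mapsto\varphi\circ h$ is a topological algebra embedding of $H(\mathbb C)$ into $H(G)$. The image of $\{\varphi:\varphi(0)=0\}$ is complete, hence closed. By (1), its nonzero elements belong to $H_e(G)$. ∎

## 8. Proof of Theorem 5

Let $\mathcal B$ be a closed subalgebra of $A^\infty(\mathbb D)$ containing a nonconstant function $f$. It suffices to find a nonzero extendable function in $\mathcal B$.

Extend $f$ to a $C^\infty$ function on $\mathbb C$. Let $K$ be the union of $f(\overline{\mathbb D})$ and the bounded components of its complement. Then $\mathbb C\setminus K$ is connected and $\partial K\subset f(\mathbb T)$, where $\mathbb T=\partial\mathbb D$.

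*Step 1: a smooth piece of $\partial K$.* Let $C=f(\{\zeta\in\mathbb T:f'(\zeta)=0\})$, a compact set. By Sard's theorem applied to $\theta\mapsto\operatorname{Re}f(e^{i\theta})$, the set $\operatorname{Re}C$ has measure zero. But $\operatorname{Re}\partial K=\operatorname{Re}K$ contains an interval. So the locally compact space $\partial K\setminus C$ is nonempty.

This space is covered by countably many sets $f(I)$, where $I\subset\mathbb T$ is a closed arc lying in an open disc $N_I$ on which $f$ is an orientation-preserving diffeomorphism. By Baire's theorem, there are such an $I$ and an open set $O$ with
$$\emptyset\ne O\cap\partial K\subset f(I).$$
Take $\zeta_0\in I$ with $w_0=f(\zeta_0)\in O\cap\partial K$. Take a small disc $N\subset N_I$ centred at $\zeta_0$ with $f(N)\subset O$.

The connected set $f(N\setminus\overline{\mathbb D})$ misses $f(I)$, and so misses $\partial K$. It cannot lie in $K$, for then $f(N)\subset K$ and $w_0$ would be an interior point of $K$. Hence it is disjoint from $K$. With $\sigma=(f|_N)^{-1}$ and $\rho=|\sigma|^2-1$, we obtain
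$$K\cap f(N)=\{\rho\le0\}.$$

*Step 2: a quasiconformal correction.* Let $\nu=\nabla\rho(w_0)\neq0$. Choose a disc $\Delta\subset f(N)$ about $w_0$ on which the derivative of $\rho$ in the direction $\nu$ is positive. Take $\chi\in C_c^\infty(\Delta)$ with $0\le\chi\le1$ and $\chi=1$ near $w_0$. Set
$$\mu=\chi\,\frac{\bar\partial\sigma}{\partial\sigma},$$
extended by zero. Then $\mu\in C_c^\infty(\mathbb C)$ and $\sup|\mu|<1$. Since $\sigma$ is holomorphic on $\{\rho<0\}$, we have $\operatorname{supp}\mu\subset\Delta\cap\{\rho\ge0\}$.

For such a coefficient, the Beltrami equation $\bar\partial\varphi=\mu\,\partial\varphi$ has a solution $\varphi$ that is a $C^\infty$ diffeomorphism of $\mathbb C$ [4, Chapter 5]. Near $w_0$, the maps $\varphi$ and $\sigma$ satisfy the same Beltrami equation. Therefore $\varphi\circ f=\varphi\circ\sigma^{-1}$ is holomorphic on a full neighbourhood of $\zeta_0$.

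*Step 3: approximation.* For small $t>0$, the set $\operatorname{supp}\mu+t\nu$ lies in $\Delta\cap\{\rho>0\}$, and so misses $K$. Thus $\varphi_t(w)=\varphi(w-t\nu)$ is holomorphic near $K$.

By Runge's theorem [15, Chapter 13], $\varphi_t$ is a uniform limit of polynomials on a neighbourhood of $K$. All derivatives then converge uniformly on $K$. Hence $\varphi_t\circ f$ belongs to the closed subalgebra $\mathcal B+\mathbb C1$ of $A^\infty(\mathbb D)$.

As $t\to0$, we have $\varphi_t\circ f\to\varphi\circ f$ in $C^\infty(\overline{\mathbb D})$. So $\varphi\circ f-c\in\mathcal B$ for some constant $c$. This function is nonconstant because $\varphi$ is injective, and it extends holomorphically across $\zeta_0$ by Step 2. ∎
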